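\documentclass{article}
\usepackage[all]{xy}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}
\renewcommand{\thesubsection}{\thesection.\Alph{subsection}}

\newcommand{\A}{\mathscr{A}}
\newcommand{\B}{\mathscr{B}}
\newcommand{\C}{\mathscr{C}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\V}{\mathscr{V}}
\newcommand{\KK}{\mathsf{K}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Two}{\mathbf{2}}
\newcommand{\Pre}{\mathsf{Pre}}
\newcommand{\Pos}{\mathsf{Pos}}
\newcommand{\Rel}[1]{\mathsf{Rel}(#1)}
\newcommand{\yon}{\mathsf{y}}
\newcommand{\mult}{\mathsf{m}}
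\newcommand{\op}{\mathit{op}}
\newcommand{\el}{{\in}}
\newcommand{\rto}{\nrightarrow}
\newcommand{\wh}[1]{\widehat{#1}}
\newcommand{\ol}[1]{\overline{#1}}

\title{Relation Liftings on Preorders and Posets via Lowersets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A locally monotone functor on preorders or posets lifts to monotone
relations iff it preserves exact squares, iff it distributes over the
lowerset monad. This theorem of B\'{\i}lkov\'a, Kurz, Petri\c{s}an and
Velebil rests on a universal property of the 2-category of monotone
relations. We give a short proof of both results. It uses only the fact
that a relation into $\B$ is a monotone map into the lowersets of $\B$,
and it needs no fibrations, pullbacks, pushouts or factorisations. The same
proof applies to categories enriched in a commutative quantale.
\end{abstract}

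\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Bisimulation of coalgebras and the semantics of Moss's cover
modality~\cite{moss} are both defined by applying a functor to a relation.
For set functors this construction goes back to Barr~\cite{barr}, and it is
functorial precisely when weak pullbacks are preserved~\cite{ckw}. To treat
simulation in the same way, one passes to ordered sets and monotone
relations. The basic result there is the extension theorem of
B\'{\i}lkov\'a, Kurz, Petri\c{s}an and Velebil~\cite[Theorem~5.3]{bkpv11}:
a 2-functor $T:\Pre\to\Pre$ has a relation lifting $\ol T$ iff it preserves
exact squares, iff it has a distributive law over the lowerset monad. They
derive it from a universal property of the inclusion of maps into
relations~\cite[Theorem~4.1]{bkpv11}.

The difficulty is to show that $\ol T$ preserves composition. The proofs
known to us choose a normal form for relations and then compute the normal
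form of a composite. In~\cite{bkpv11} the normal forms are two-sided
discrete fibrations. One composes them by taking a quotient of a pullback,
and shows that the pullback is exact and the quotient map absolutely dense.
In~\cite{bkpv13} they are collages, composed by a pushout followed by a
factorisation.

The purpose of this paper is to show that no such computation is needed.
Every relation is presented by a cospan of maps, $R=f^\diamond\cdot
g_\diamond$, because it is a map into lowersets. We define $\ol T$ using
that cospan, and one exact square shows that
$\ol T(f^\diamond\cdot g_\diamond)=(Tf)^\diamond\cdot(Tg)_\diamond$ for
\emph{every} cospan. A composite of two relations has the form
$f^\diamond\cdot(p_\diamond\cdot q^\diamond)\cdot g_\diamond$. Its middle
factor is a relation, so it too is presented by a cospan. The resulting
square is exact by definition, and $T$ preserves it.

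Sections~\ref{sec:rel} and~\ref{sec:exact} fix notation for relations,
lowersets and exact squares. Section~\ref{sec:univ} proves the universal
property; the argument just described is Steps~1 and~2 there.
Section~\ref{sec:ext} deduces the extension theorem, and
Section~\ref{sec:examples} contains two examples. The proofs use no
results from~\cite{bkpv11,bkpv13}.

\medskip\noindent
\textbf{Related work.}
The formula by which we define $\ol T$ is due to Akhvlediani, Clementino
and Tholen~\cite[Section~3]{act}, who show that it always gives a lax
functor. Lai and Tholen~\cite{lt} determine when this lax functor preserves
identities, and show that it is then the only lax extension that does. For
endofunctors, our Step~1 also follows from their results. Exact squares are
due to Hilton~\cite{hilton} in abelian categories and to
Guitart~\cite{guitart} in the form used here. Reading an exact square as a
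span and a cospan that present the same relation is explicit in Kurz,
Moshier and Jung~\cite[Section~3.2]{kmj}. Exchanging the middle span of a
composite for a cospan is also part of the proof in~\cite{bkpv13}, where
the cospan is a pushout. Our contribution is to combine these ideas so that
an arbitrary cospan will do, and to carry out the argument for an arbitrary
target 2-category, including the action on 2-cells that~\cite{bkpv11}
leaves implicit. The correspondence between liftings and distributive laws
is standard~\cite{street}; we include its verification. See~\cite{kv} for a
survey of relation lifting, and~\cite{ghnsw} for liftings of set functors
that are not required to be locally monotone.

\section{Monotone relations}
\label{sec:rel}

We use the notation of~\cite{bkpv11}. The 2-category $\Pre$ consists of
preorders and monotone maps, ordered pointwise, and $\A(a,a')$ is the truth
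value of $a\le a'$ in $\Two=\{0<1\}$. The only new preorders that the proofs
of our two theorems construct are posets of lowersets. Hence everything
holds verbatim with the 2-category $\Pos$ of posets in place of $\Pre$.

\begin{definition}
A \emph{monotone relation} $R:\A\rto\B$ is a monotone map
$\B^\op\times\A\to\Two$. Its composite with $S:\B\rto\C$ is
$(S\cdot R)(c,a)=\bigvee_b S(c,b)\wedge R(b,a)$, and the identity on $\A$
is $\A(-,-)$. With the pointwise order on relations we obtain the
2-category $\Rel\Pre$.
\end{definition}

In both $\Pre$ and $\Rel\Pre$, parallel 2-cells are equal. In $\Rel\Pre$,
moreover, every invertible 2-cell is an identity.

\subsection{The functor $(-)_\diamond:\Pre\to\Rel\Pre$}

A monotone map $f:\A\to\B$ gives relations $f_\diamond:\A\rto\B$ and
$f^\diamond:\B\rto\A$, where $f_\diamond(b,a)=\B(b,fa)$ and
$f^\diamond(a,b)=\B(fa,b)$. Since relations are monotone, composing with
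these amounts to substitution:
\begin{equation}\label{eq:subst}
(f^\diamond\cdot R)(x,a)=R(fx,a),\qquad (R\cdot g_\diamond)(b,z)=R(b,gz).
\end{equation}

\begin{lemma}\label{lem:diamond}
The assignment $f\mapsto f_\diamond$ is a 2-functor that is the identity on
objects. We have $f_\diamond\dashv f^\diamond$ and
$(gf)^\diamond=f^\diamond\cdot g^\diamond$.
\end{lemma}

\begin{proof}
Both $1_\diamond$ and $1^\diamond$ are the identity relation, and the rules
for composites are instances of~\eqref{eq:subst}. Transitivity gives
$f_\diamond\le g_\diamond$ for $f\le g$, and also
$f_\diamond\cdot f^\diamond\le 1$. Monotonicity of $f$ gives
$1\le f^\diamond\cdot f_\diamond$.
\end{proof}

\subsection{Relations as maps into lowersets}

Let $\LL\B$ be the set of lowersets of $\B$, ordered by inclusion, and let
$\yon_\B:\B\to\LL\B$ send $b$ to $\{b'\mid b'\le b\}$. Then
$\yon_\B^\diamond(b,W)=1$ iff $b\in W$, so we also write $\el_\B$ for
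$\yon_\B^\diamond$. Subscripts are often omitted. For $R:\A\rto\B$ define
$\wh R:\A\to\LL\B$ by $\wh Ra=\{b\mid R(b,a)=1\}$.

\begin{lemma}\label{lem:hat}
The assignment $R\mapsto\wh R$ is an order isomorphism from relations
$\A\rto\B$ to monotone maps $\A\to\LL\B$, with inverse
$h\mapsto\yon^\diamond\cdot h_\diamond$. In particular,
\begin{equation}\label{eq:hat}
R=\yon^\diamond\cdot\wh R_\diamond,\qquad
\wh{R\cdot g_\diamond}=\wh R\,g,\qquad
\wh{g_\diamond}=\yon\,g .
\end{equation}
\end{lemma}

\begin{proof}
Monotonicity of $R$ in its first variable says that each $\wh Ra$ is a
lowerset, and monotonicity in the second says that $\wh R$ is monotone. Also
$R\le S$ iff $\wh R\le\wh S$. By~\eqref{eq:subst},
$(\yon^\diamond\cdot h_\diamond)(b,a)=1$ iff $b\in ha$, which identifies the
inverse and gives the first equation. The other two follow
from~\eqref{eq:subst} and the definition of $\yon$.
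\end{proof}

The \emph{lowerset monad} $(\LL,\yon,\mult)$ is the KZ doctrine
of~\cite{bkpv11}: the map $\LL f$ sends a lowerset to the down-closure of its
image under $f:\A\to\B$, and $\mult_\A:\LL\LL\A\to\LL\A$ takes unions. In
terms of elementhood, these definitions read
\begin{equation}\label{eq:monad}
\el_\B\cdot(\LL f)_\diamond=f_\diamond\cdot\el_\A,\qquad
\el_\A\cdot(\yon_\A)_\diamond=1,\qquad
\el_\A\cdot(\mult_\A)_\diamond=\el_\A\cdot\el_{\LL\A}.
\end{equation}

\section{Exact squares}
\label{sec:exact}

\begin{definition}
A square of monotone maps with $fp\le gq$,
\begin{equation}\label{eq:square}
\vcenter{\xymatrix{
\E\ar[r]^-{q}\ar[d]_{p}\ar@{}[dr]|{\nearrow} & \B\ar[d]^{g}\\
\A\ar[r]_-{f} & \C
}}
\end{equation}
is \emph{exact} if $p_\diamond\cdot q^\diamond=f^\diamond\cdot g_\diamond$,
that is, if $\bigvee_w\A(a,pw)\wedge\B(qw,b)=\C(fa,gb)$ for all $a,b$.
\end{definition}

\begin{remark}\label{rem:exact}
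The inequality $fp\le gq$ follows from the equation, by taking $a=pw$ and
$b=qw$. So \emph{any} four maps with
$p_\diamond\cdot q^\diamond=f^\diamond\cdot g_\diamond$ form an exact square.
\end{remark}

\begin{example}\label{ex:dense}
A map $e$ is \emph{absolutely dense} if $e_\diamond\cdot e^\diamond=1$; every
surjection is. The condition says that the square with $p=q=e$ and $f=g=1$
is exact.
\end{example}

\section{The universal property of $(-)_\diamond:\Pre\to\Rel\Pre$}
\label{sec:univ}

Let $\KK$ be a 2-category whose invertible 2-cells are all identities. A
1-cell $l$ of $\KK$ has at most one right adjoint $l^r$, since right
adjoints are unique up to isomorphism. Consequently $1^r=1$ and
$(l'\cdot l)^r=l^r\cdot l'^{\,r}$ whenever $l$ and $l'$ have right adjoints.

\begin{theorem}\label{th:univ}
The assignment $H\mapsto H\cdot(-)_\diamond$ is a bijection from the
2-functors $H:\Rel\Pre\to\KK$ to the 2-functors $F:\Pre\to\KK$ such that:
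\begin{enumerate}
\item $Ff$ has a right adjoint, for every $f$;
\item $Fp\cdot(Fq)^r=(Ff)^r\cdot Fg$, for every exact
      square~\eqref{eq:square};
\item $Fe\cdot(Fe)^r=1$, for every absolutely dense $e$.
\end{enumerate}
In particular, $(-)_\diamond$ itself has these properties. Property~3 is a
consequence of the other two.
\end{theorem}

\begin{proof}
Property~3 is the instance of property~2 given by Example~\ref{ex:dense}.
We write $f_*$ for $Ff$ and $f^*$ for $(Ff)^r$. By Remark~\ref{rem:exact},
property~2 becomes
\begin{equation}\label{eq:bc}
p_\diamond\cdot q^\diamond=f^\diamond\cdot g_\diamond
\quad\Longrightarrow\quad
p_*\cdot q^*=f^*\cdot g_* .
\end{equation}
A 2-cell $\alpha:R\to S$ of $\Rel\Pre$ corresponds, by Lemma~\ref{lem:hat},
to a 2-cell $\wh\alpha:\wh R\to\wh S$ of $\Pre$.

Suppose that $F=H\cdot(-)_\diamond$. As $H$ preserves adjunctions, $f^*$
exists and equals $H(f^\diamond)$, and~\eqref{eq:bc} follows by applying $H$.
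Applying $H$ to $R=\yon^\diamond\cdot\wh R_\diamond$ and to
$\alpha=\yon^\diamond\cdot\wh\alpha_\diamond$ shows that $F$ determines $H$:
\begin{equation}\label{eq:H}
H\A=F\A,\qquad HR=\yon^*\cdot\wh R_*,\qquad H\alpha=\yon^*\cdot F\wh\alpha .
\end{equation}
Conversely, let $F$ have properties~1 and~2, and define $H$
by~\eqref{eq:H}.

\medskip\noindent\emph{Step 1: cospans.}
For all maps $f,g$ with a common codomain,
\begin{equation}\label{eq:cospan}
H(f^\diamond\cdot g_\diamond)=f^*\cdot g_* .
\end{equation}
Indeed, put $h=\wh{f^\diamond}$. Then
$1_\diamond\cdot f^\diamond=\yon^\diamond\cdot h_\diamond$, so
$f^*=\yon^*\cdot h_*$ by~\eqref{eq:bc}. Since
$\wh{f^\diamond\cdot g_\diamond}=hg$, we get
$H(f^\diamond\cdot g_\diamond)=\yon^*\cdot h_*\cdot g_*=f^*\cdot g_*$.
In particular $H(g_\diamond)=g_*$, $H(f^\diamond)=f^*$ and $H1=1$.

\medskip\noindent\emph{Step 2: composition.}
Let $S$ and $R$ be composable. Using Lemma~\ref{lem:hat} three times, write
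\[
S=f^\diamond\cdot p_\diamond,\qquad R=q^\diamond\cdot g_\diamond,\qquad
p_\diamond\cdot q^\diamond=u^\diamond\cdot v_\diamond .
\]
Then $S\cdot R=(uf)^\diamond\cdot(vg)_\diamond$, and therefore
\[
H(S\cdot R)
\overset{\eqref{eq:cospan}}{=} f^*\cdot u^*\cdot v_*\cdot g_*
\overset{\eqref{eq:bc}}{=} f^*\cdot p_*\cdot q^*\cdot g_*
\overset{\eqref{eq:cospan}}{=} HS\cdot HR .
\]

\medskip\noindent\emph{Step 3: 2-cells.}
By~\eqref{eq:H}, $H$ is a functor on each hom-poset. We have
$\yon^*\cdot\yon_*=H1=1$. So for a 2-cell $\sigma$ of $\Pre$, the equality
$\wh{\sigma_\diamond}=\yon\sigma$ gives $H(\sigma_\diamond)=F\sigma$.

\medskip
If parallel 2-cells in $\KK$ are equal, as they are in the extension
theorem, the proof is finished. For general $\KK$ one step remains.

\medskip\noindent\emph{Step 4: whiskering.}
Let $\alpha:R\to S$, with $R,S:\A\rto\B$. For $Q:\B\rto\C$ put
$k=\wh{Q\cdot\yon_\B^\diamond}$. Then $\wh{Q\cdot\alpha}=k\wh\alpha$
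by~\eqref{eq:hat}, and $\yon_\C^*\cdot k_*=HQ\cdot\yon_\B^*$ by Steps~1
and~2. Hence
\[
H(Q\cdot\alpha)=\yon_\C^*\cdot k_*\cdot F\wh\alpha=HQ\cdot H\alpha .
\]
On the other side, every relation into $\A$ has the form
$\yon^\diamond\cdot g_\diamond$ with $\yon=\yon_\A$, so it suffices to
treat whiskering by $g_\diamond$ and by $\yon^\diamond$. For any map $g$,
the equality $\wh{\alpha\cdot g_\diamond}=\wh\alpha g$ gives
$H(\alpha\cdot g_\diamond)=H\alpha\cdot g_*$. Applying this to the 2-cell
$\alpha\cdot\yon^\diamond$ and the map $\yon$ yields
\[
H(\alpha\cdot\yon^\diamond)\cdot\yon_*
=H(\alpha\cdot\yon^\diamond\cdot\yon_\diamond)
=H\alpha=(H\alpha\cdot\yon^*)\cdot\yon_* .
\]
A 2-cell $\beta:X\cdot\yon^*\to Y$ is determined by $\beta\cdot\yon_*$: if
$\eta,\varepsilon$ are a unit and counit of $\yon_*\dashv\yon^*$, then the
interchange law and a triangle identity give
$\beta=(Y\varepsilon)\circ(\beta\,\yon_*\yon^*)\circ(X\eta\,\yon^*)$.
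Thus $H(\alpha\cdot\yon^\diamond)=H\alpha\cdot\yon^*$.
\end{proof}

\begin{remark}
Property~3 is redundant, so it may equally be stated for surjections, as it
is in the version of the theorem for $\Pos$ in~\cite{bkpv11}.
\end{remark}

\section{The extension theorem}
\label{sec:ext}

\begin{definition}
Let $T:\Pre\to\Pre$ be a 2-functor, that is, a locally monotone functor.
\begin{enumerate}
\item A \emph{relation lifting} of $T$ is a 2-functor
$\ol T:\Rel\Pre\to\Rel\Pre$ with
$\ol T\cdot(-)_\diamond=(-)_\diamond\cdot T$.
\item $T$ satisfies the \emph{Beck-Chevalley Condition} (BCC) if it sends
exact squares to exact squares.
\item A \emph{distributive law} of $T$ over $(\LL,\yon,\mult)$ is a natural
transformation $\lambda:T\LL\to\LL T$ with
\[
\lambda_\A\cdot T\yon_\A=\yon_{T\A},\qquad
\lambda_\A\cdot T\mult_\A=\mult_{T\A}\cdot\LL\lambda_\A\cdot\lambda_{\LL\A}.
\]
Such a $\lambda$ is automatically 2-natural, as parallel 2-cells in $\Pre$
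are equal.
\end{enumerate}
\end{definition}

\begin{theorem}\label{th:ext}
For a 2-functor $T$ on $\Pre$, or on $\Pos$, these conditions are
equivalent:
\begin{enumerate}
\item $T$ has a relation lifting.
\item $T$ satisfies the BCC.
\item $T$ has a distributive law over $(\LL,\yon,\mult)$.
\end{enumerate}
The lifting and the distributive law are then unique.
\end{theorem}

\begin{proof}
Take $\KK=\Rel\Pre$ and $F=(-)_\diamond\cdot T$ in Theorem~\ref{th:univ}.
Property~1 holds with $(Ff)^r=(Tf)^\diamond$, and property~2 is the BCC.
This proves the equivalence of 1 and~2 and the uniqueness of $\ol T$.

By Lemma~\ref{lem:hat}, families of maps $\lambda_\A:T\LL\A\to\LL T\A$
correspond bijectively to families of relations
$\Lambda_\A=\el_{T\A}\cdot(\lambda_\A)_\diamond$. Naturality of $\lambda$ and
the two axioms are equations between maps into posets of lowersets. Applying
the bijection $h\mapsto\el\cdot h_\diamond$ to them and
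using~\eqref{eq:monad}, we find that they are equivalent to
\begin{equation}\label{eq:law}
\Lambda_\B\cdot(T\LL f)_\diamond=(Tf)_\diamond\cdot\Lambda_\A,\qquad
\Lambda_\A\cdot(T\yon_\A)_\diamond=1,\qquad
\Lambda_\A\cdot(T\mult_\A)_\diamond=\Lambda_\A\cdot\Lambda_{\LL\A}.
\end{equation}
Given $\ol T$, put $\Lambda_\A=\ol T(\el_\A)$. Then~\eqref{eq:law} is the
image of~\eqref{eq:monad} under $\ol T$.

Given $\Lambda$ satisfying~\eqref{eq:law}, put $\ol T\A=T\A$ and
$\ol TR=\Lambda_\B\cdot(T\wh R)_\diamond$ for $R:\A\rto\B$. This is monotone
in $R$. Since $\wh{f_\diamond}=\yon f$, the second equation
of~\eqref{eq:law} gives $\ol T(f_\diamond)=(Tf)_\diamond$, and so
$\ol T1=1$. For $S:\B\rto\C$ we have
$\wh{S\cdot R}=\mult_\C\cdot\LL\wh S\cdot\wh R$ by~\eqref{eq:monad}. The
third and first equations of~\eqref{eq:law} now give
\[
\ol T(S\cdot R)
=\Lambda_\C\cdot\Lambda_{\LL\C}\cdot(T\LL\wh S)_\diamond\cdot(T\wh R)_\diamond
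=\Lambda_\C\cdot(T\wh S)_\diamond\cdot\Lambda_\B\cdot(T\wh R)_\diamond
=\ol TS\cdot\ol TR .
\]
Finally, $\wh{\el}=1$ gives $\Lambda_\A=\ol T(\el_\A)$, so the uniqueness of
$\ol T$ implies that of $\lambda$.
\end{proof}

\begin{corollary}\label{cor:formula}
Let $T$ satisfy the BCC. For $R:\A\rto\B$, $t\in T\B$ and $s\in T\A$,
\[
\ol TR(t,s)=1\quad\text{iff}\quad (T\yon_\B)(t)\le(T\wh R)(s)
\ \text{ in }T\LL\B .
\]
Moreover, $\ol TR=(Td_0)_\diamond\cdot(Td_1)^\diamond$, where $d_0,d_1$ are
the projections from the sub-preorder $\{(b,a)\mid R(b,a)=1\}$ of
$\B\times\A$.
\end{corollary}

\begin{proof}
The first claim is~\eqref{eq:H}. For the second, monotonicity of $R$ gives
$R=(d_0)_\diamond\cdot(d_1)^\diamond$; apply $\ol T$.
\end{proof}

The second formula is the description of $\ol T$
in~\cite[Corollary~5.4]{bkpv11}.

\section{Examples}
\label{sec:examples}

\begin{example}
Let $\PP$ be the powerset functor with the Egli-Milner preorder, which
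satisfies the BCC~\cite[Example~6.3]{bkpv11}. By
Corollary~\ref{cor:formula}, $\ol\PP R(B,A)=1$ iff
$\{\yon b\mid b\in B\}\le\{\wh Ra\mid a\in A\}$ in $\PP\LL\B$. As
$\yon b\subseteq\wh Ra$ means $R(b,a)=1$, we read off the familiar condition
\[
\forall b\in B\ \exists a\in A\ R(b,a)
\quad\text{and}\quad
\forall a\in A\ \exists b\in B\ R(b,a).
\]
\end{example}

\begin{example}
Let $\V$ be a commutative quantale. Replace preorders by small
$\V$-categories, relations by $\V$-functors $\B^\op\otimes\A\to\V$, the meet
in the composition formula by $\otimes$, and $\LL\B$ by $[\B^\op,\V]$.
Equation~\eqref{eq:subst}, Lemma~\ref{lem:diamond} and
Remark~\ref{rem:exact} hold for the same reasons as before.
Lemma~\ref{lem:hat} holds with $\wh Ra=R(-,a)$, because
$\LL\B(\yon b,W)=Wb$ by the Yoneda Lemma, and~\eqref{eq:monad} describes the
presheaf monad. Parallel 2-cells are still equal, and relations are still
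partially ordered. The proofs of Theorems~\ref{th:univ} and~\ref{th:ext} use
nothing else. They therefore also prove the extension theorem for
$\V$-categories~\cite[Corollary~5.11]{bkpv13}.
\end{example}

\section{Conclusions}

Preservation of exact squares is used twice in the construction of the
lifting: once to show that it can be computed from any cospan, and once to
exchange a span for a cospan in the middle of a composite. Both squares come
from the single factorisation $R=\yon^\diamond\cdot\wh R_\diamond$. This is
why preorders, posets and quantale-enriched categories, for which spans and
collages led to separate developments, admit one and the same proof.

\end{document}
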